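\documentclass[conference,10pt]{IEEEtran}

\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{enumitem}

\newcommand{\ps}{\Diamond}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\cone}{\mathrm{cone}}
\newcommand{\linf}{\ell_\infty}
\newcommand{\Nom}{\mathsf{Nom}}
\newcommand{\Base}{\mathsf{Base}}
\newcommand{\Grid}{\mathsf{Grid}}
\newcommand{\Enc}{\mathsf{Enc}}
\newcommand{\N}{\mathbb N}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{The modal logic of finite projective planes is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
Venema's two-sorted modal logic of points and lines is decidable over the class of all projective planes.
His proof produces infinite planes, and the corresponding problem for finite planes has, to our knowledge, not been solved.
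We show that on every finite plane, Desarguesian or not, the language can name points and can add and multiply the sizes of sets.
We deduce that satisfiability in a finite projective plane is $\Sigma^0_1$-complete, so that the logic of finite planes has no recursive axiomatization.
\end{abstract}

\section{Introduction}

A geometry of points and lines has two kinds of objects, whereas a Kripke frame has one, and modal logics of geometry have dealt with this mismatch in two ways.
In the {\em one-sorted} approach of Balbiani, Fari\~nas del Cerro, Tinchev and Vakarelov~\cite{BFTV97}, the geometry is replaced by an equivalent frame with a single kind of world.
In the {\em two-sorted} approach of Venema~\cite{Venema99}, some formulas are evaluated at points and others at lines, and there is a diamond for each direction of the incidence relation.
Balbiani and Goranko~\cite{BG02} carried the latter approach over to affine geometry, and both are surveyed in~\cite{BGKV07}.

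Our subject is the two-sorted logic of projective planes.
Venema~\cite{Venema99} axiomatized it and proved that it is decidable.
His proofs pass through {\em quasi-planes,} in which two points have a common line and two lines have a common point, but neither has to be unique.
A satisfiable formula is satisfied in a finite quasi-plane, from which a genuine plane is obtained by a step-by-step construction.
The result of this construction is infinite, so it gives no information about the finite planes studied in combinatorics.
As far as we are aware, it has not been known whether satisfiability in a finite plane is decidable, or whether the logic of finite planes can be axiomatized.

Undecidability results in projective geometry usually rest on coordinates.
For example, Stebletsova and Venema~\cite{SV01} prove undecidability for the richer language of Lyndon algebras, over classes containing an infinite geometry of dimension at least three, where Desargues' theorem is available.
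This route is closed to us, since finite planes need not be Desarguesian and have not been classified.
A second obstacle is that the modal language has neither equality nor counting.
It has no direct way of saying that a set has only one element, or that a line meets a set only once.

In this paper we show that satisfiability in a finite projective plane is undecidable.
More precisely, we translate each system of Diophantine equations into a formula.
If the system is solvable, the formula is satisfiable in the plane over the field with $r^2$ elements, for every sufficiently large prime power $r$.
If it is not, the formula is satisfiable in no finite plane whatsoever.
Hence the logic of finite planes is not recursively enumerable, and the same holds for the logics of many subclasses, such as the planes of even order or the non-Desarguesian planes.

The proof turns on the fact that, in a finite plane, a condition on points of {\em different} colours can constrain points of the {\em same} colour.
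Conditions of the first kind are modally expressible, and a counting argument passes from them to conditions of the second kind.
We use this twice: to force a set to be a singleton, and to force a central projection to be injective on a grid.
An injective projection turns a grid $X\times Y$ into a set of $|X|\cdot|Y|$ collinear points, whose size can then be compared with that of other collinear sets.
Our first counting argument is a local relative of the theorem of Dembowski~\cite{Dembowski59} and Hughes~\cite{Hughes60} on homomorphisms of finite planes, and the second is in the spirit of Bruck's bound on the order of a subplane~\cite{Bruck55}.
Reading unknowns as cardinalities is a familiar way of reducing from Hilbert's tenth problem (see e.g.~\cite{IR95}).
Apart from elementary facts about planes, the only outside result needed for the main theorem is the theorem of Matiyasevich, Robinson, Davis and Putnam~\cite{Matiyasevich93}.

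\paragraph*{Layout}
Section~\ref{secBasic} fixes the language and its semantics.
Sections~\ref{secNom}, \ref{secProj} and~\ref{secGrid} develop the three tools of the reduction, which are names for points, projections and grids.

The remaining sections put these tools to use.
We define the translation and prove that it is sound in Section~\ref{secSound}, prove that it is complete in Section~\ref{secComp}, and derive undecidability in Section~\ref{secUndec}.
Section~\ref{secConc} discusses the limits of the method.

\section{Syntax and Semantics}\label{secBasic}

This section recalls projective planes and the language of~\cite{Venema99}, and sets up a notation for the formulas that we will write.
Throughout, $\N$ contains $0$.

\subsection{Projective Planes}

\begin{defn}
A {\em projective plane} consists of a set of points, a set of lines and an incidence relation between them, such that
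\begin{enumerate}
\item any two distinct points lie on exactly one common line,
\item any two distinct lines have exactly one common point, and
\item there are four points, no three of which are collinear.
\end{enumerate}
A {\em subplane} is a collection of points and lines that is itself a projective plane under the inherited incidence.
\end{defn}

We write $ab$ for the line through distinct points $a$ and $b$, and often identify a line with its set of points.
The following facts are standard~\cite{HP73}, and we use them freely.
Every point lies on at least three lines.
If the point $o$ is not on the line $m$, then joining $o$ to the points of $m$ gives a bijection between $m$ and the set of lines through $o$.
A finite plane has an {\em order} $q\geq 2$, such that each line has $q+1$ points and each point lies on $q+1$ lines.

The plane over a field $F$ is denoted by $\PG(2,F)$, or by $\PG(2,q)$ when $F$ has $q$ elements.

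\subsection{The Two-Sorted Language}

Fix countably many {\em point variables} and countably many {\em line variables.}
{\em Point formulas} $\varphi$ and {\em line formulas} $\lambda$ are given by
\begin{align*}
\varphi &:= X \mid \neg\varphi \mid (\varphi\wedge\varphi) \mid \ps\lambda,\\
\lambda &:= L \mid \neg\lambda \mid (\lambda\wedge\lambda) \mid \ps\varphi,
\end{align*}
where $X$ is a point variable and $L$ is a line variable.
We use one symbol for both diamonds, since the sort of the argument shows which is meant.

\begin{defn}
A {\em model} is a projective plane with a valuation, which assigns a set of points to each point variable and a set of lines to each line variable.
The valuation is extended to all formulas by reading $\neg$ as complement and $\wedge$ as intersection, and by the clauses
\begin{itemize}
\item $\ps\lambda$ is the set of points that lie on some line in $\lambda$, and
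\item $\ps\varphi$ is the set of lines that contain some point in $\varphi$.
\end{itemize}
A model is {\em finite} if its plane is finite.
\end{defn}

A formula is {\em satisfied} in a model if its value is nonempty.
It is {\em satisfiable} in a class of planes if it is satisfied in some model on a plane of that class.
The {\em logic} of a class is the set of formulas whose negations are not satisfiable in it.

\subsection{Constraints}

When a model is understood, we identify formulas with their values and write $\cap$, $\cup$ and $\setminus$ for the Boolean operations.

\begin{defn}
A {\em constraint} is a finite conjunction of statements of the forms $\psi=\varnothing$ and $\psi\neq\varnothing$, where $\psi$ is a formula of either sort.
\end{defn}

Inclusions, equalities and disjointness statements between formulas of the same sort can be written as constraints.
The symbol $\sqcup$ denotes union, and its use in a constraint adds the requirement that the sets concerned be disjoint.

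\begin{lem}\label{lemConstraint}
From a constraint one can compute a point formula that is satisfied in exactly those models in which the constraint holds.
\end{lem}

\begin{proof}
Any two points lie on a common line.
Hence, for a point formula $\varphi$, the formula $\ps\ps\varphi$ holds at every point if $\varphi\neq\varnothing$, and at no point otherwise.
A line formula $\lambda$ is nonempty exactly when $\ps\lambda$ is, so $\ps\ps\ps\lambda$ plays the same role for $\lambda$.
It remains to take negations and conjunctions.
\end{proof}

From now on we therefore work with constraints in place of formulas.

\section{Nominals}\label{secNom}

A {\em nominal} is a variable whose value is a single point.
Here we show that nominals are definable on finite planes.
The idea is to give three colours to the lines through a point, and to record that lines of different colours meet nowhere else.

\begin{defn}\label{defNom}
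Let $P$ be a point variable, and let $L_0,\ldots,L_3$ be auxiliary line variables.
The constraint $\Nom(P)$ consists of the following.
\begin{enumerate}[label=(N\arabic*),leftmargin=*]
\item\label{nOne} $\ps P=L_1\sqcup L_2\sqcup L_3$, and $L_1,L_2,L_3$ are nonempty.
\item\label{nTwo} $\ps L_i\cap\ps L_j\subseteq P$ for $1\leq i<j\leq 3$.
\item\label{nThree} $L_0\setminus\ps P$ and $(\neg L_0)\setminus\ps P$ are nonempty.
\end{enumerate}
\end{defn}

The only purpose of \ref{nThree} is to say that at least two lines miss $P$.

\begin{lem}\label{lemNomEasy}
If $P$ is a singleton in some projective plane, then $L_0,\ldots,L_3$ can be given values for which $\Nom(P)$ holds.
\end{lem}

\begin{proof}
Let $P=\{p\}$.
Divide the lines through $p$ into three nonempty classes $L_1,L_2,L_3$.
Two such lines meet only in $p$, which gives \ref{nTwo}.
Any other point lies on at least two lines that miss $p$, and we let $L_0$ consist of one of them.
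\end{proof}

\begin{prop}\label{propNom}
In a finite model of $\Nom(P)$, the set $P$ is a singleton.
\end{prop}

\begin{proof}
Let $q$ be the order of the plane.
For $i\in\{1,2,3\}$, say that the lines in $L_i$ have {\em colour} $i$.
By \ref{nOne}, $P$ is nonempty, so every point outside $P$ lies on a line that meets $P$.
By \ref{nTwo}, all the coloured lines through such a point have the same colour, which we call the colour of the point.

Using \ref{nThree}, choose a line $n$ that misses $P$, and a point $x\notin n$ on a second line that misses $P$.
Let $a_i$ be the number of points of colour $i$ on $n$, so that
\[a_1+a_2+a_3=q+1.\]
Each $a_i$ is positive, because a line of colour $i$ meets $n$ in a point of colour $i$.
Joining any $p\in P$ to the points of $n$ shows that exactly $a_i$ of the lines through $p$ have colour $i$.

Suppose that $P$ contains distinct points $p$ and $p'$.
Let $j$ be the colour of $x$, and let $i$ be a colour different from $j$ and from the colour of $pp'$.
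Choose a line $m$ of colour $i$ through $p'$.
Then $m\neq pp'$, so $p\notin m$.
The $q+1-a_i$ lines through $p$ whose colour is not $i$ therefore meet $m$ in distinct points.
By \ref{nTwo}, these points belong to $P$.

Since $x$ has colour $j\neq i$, it is not on $m$.
Joining $x$ to the points just found thus gives $q+1-a_i$ distinct lines.
They meet $P$ and pass through $x$, so they have colour $j$.
As $x\notin n$, they meet $n$ in distinct points, again of colour $j$.
Hence $a_j\geq q+1-a_i$.
But $q+1-a_i=a_j+a_k>a_j$, where $k$ is the third colour, and we have a contradiction.
\end{proof}

This already separates finite planes from arbitrary ones.

\begin{thm}\label{thmNoFMP}
There is a formula that is satisfiable in $\PG(2,\mathbb Q)$ but in no finite projective plane.
\end{thm}

\begin{proof}
Add $P\cap Q\neq\varnothing$ and $P\setminus Q\neq\varnothing$ to $\Nom(P)$, for a new point variable $Q$.
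By Proposition~\ref{propNom}, this constraint has no finite model.

Write the points and lines of $\PG(2,\mathbb Q)$ with coprime integer coordinates.
Reduction modulo $2$ maps them to the points and lines of $\PG(2,2)$ and preserves incidence.
Let $P$ be the set of points that reduce to $\bar p=(0:0:1)$.
It is infinite, so a suitable $Q$ exists.
A line that meets $P$ reduces to one of the three lines through $\bar p$, and we put it in $L_1$, $L_2$ or $L_3$ accordingly.
The lines $x=0$, $y=0$ and $x=y$ show that these classes are nonempty.
A common point of two lines from different classes reduces to $\bar p$, so \ref{nTwo} holds.
Finally, the lines $z=0$ and $z=2x$ miss $P$, and we let $L_0$ consist of the first.
\end{proof}

\begin{remark}
Dembowski~\cite{Dembowski59} and Hughes~\cite{Hughes60} proved that a homomorphism from a finite projective plane onto a projective plane is an isomorphism, and Theorem~\ref{thmNoFMP} can also be deduced from their result.
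A formula that describes such a homomorphism determines the entire plane, however.
For our purposes it matters that $\Nom(P)$ singles out one point and puts no restriction on the plane.
\end{remark}

In what follows, a {\em name} is a point variable $p$, written in lower case, for which $\Nom(p)$ is tacitly included in the constraint at hand, with auxiliary variables of its own.
By Proposition~\ref{propNom}, names denote points in finite models.
By Lemma~\ref{lemNomEasy}, when building a model we may assign points to the names and ignore the auxiliary variables.
Statements such as $p\in X$, $p\notin X$ and $p\neq p'$ are then constraints.

\section{Projections}\label{secProj}

With names available, central projections become definable.
They will let us move a set along a line without changing its size.

\begin{defn}
For a name $o$ and a point formula $X$, put
\[\cone(o,X):=\ps(\ps o\cap\ps X).\]
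If $m$ is a further point formula, put
\[\pi^m_o(X):=m\cap\cone(o,X).\]
\end{defn}

If $o\notin X$, then $\cone(o,X)$ is the union of the lines $ox$ with $x\in X$.
In particular, for distinct names $a$ and $b$, the formula $\cone(a,b)$ defines the points of the line $ab$.
We only use $\pi^m_o(X)$ when $m$ is a line defined in this way, and $o$ belongs to neither $m$ nor $X$.
It is then the projection of $X$ from $o$ onto $m$.

\begin{lem}\label{lemProj}
Let $m$ be a line and let $o\notin m\cup X$.
If no line through $o$ contains two points of $X$, then $|\pi^m_o(X)|=|X|$.
This is the case whenever $X$ is contained in a line that does not pass through $o$.
\end{lem}

\begin{proof}
The lines $ox$, for $x\in X$, are pairwise distinct, so they meet $m$ in distinct points.
For the last claim, note that two distinct lines have only one common point.
\end{proof}

Next we fix the two lines on which all our counting will take place.

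\begin{defn}
Let $p_0,p_1,u,v,o$ be names, and put $\ell:=\cone(p_0,p_1)$ and $\linf:=\cone(u,v)$.
The constraint $\Base$ consists of
\[p_0\neq p_1,\quad u\neq v,\quad u\notin\ell,\quad v\notin\ell,\quad o\notin\ell\cup\linf.\]
A name $g$ is a {\em shift} if $g\notin\ell\cup\linf$, and we then put
\[T_g(X):=\pi^\ell_g\big(\pi^{\linf}_o(X)\big).\]
\end{defn}

Points outside $\linf$ will be called {\em affine.}

\begin{lem}\label{lemShift}
In a finite model of $\Base$, if $g$ is a shift and $X\subseteq\ell$, then $T_g(X)\subseteq\ell$ and $|T_g(X)|=|X|$.
\end{lem}

\begin{proof}
Neither $o$ nor $g$ lies on $\ell$ or $\linf$, so Lemma~\ref{lemProj} applies to both projections.
\end{proof}

Over a field, the maps $T_g$ are the affine maps $s\mapsto\alpha s+\beta$ of the line $\ell$, as we will see in Lemma~\ref{lemCoordinates}.
In an arbitrary plane we only use that they preserve size.

\section{Grids}\label{secGrid}

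A set of size $|X|\cdot|Y|$ is easily obtained by intersecting two families of lines.
Its points are not collinear, though, so Lemma~\ref{lemShift} does not apply to it.
The aim of this section is to force a projection onto $\ell$ to be injective on such a set.

\begin{defn}
For point formulas $X$ and $Y$, put
\[X\times Y:=\cone(u,X)\cap\cone(v,Y).\]
\end{defn}

\begin{lem}\label{lemProduct}
In a finite model of $\Base$, let $X,Y\subseteq\ell\setminus\linf$.
Then $X\times Y$ consists of $|X|\cdot|Y|$ affine points, and for each $x\in X$ exactly $|Y|$ of them lie on $ux$.
\end{lem}

\begin{proof}
Let $x\in X$ and $y\in Y$.
The lines $ux$ and $vy$ are different from $\linf$ and meet it in the distinct points $u$ and $v$.
So they have exactly one common point $z$, which is affine.
Since $u,v\notin\ell$, we recover $x$ and $y$ from $z$ by intersecting $uz$ and $vz$ with $\ell$.
Thus $(x,y)\mapsto z$ is a bijection onto $X\times Y$, and both claims follow.
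\end{proof}

We would like a set $M\subseteq\linf$ that contains the directions of all lines joining two points of a grid, other than $u$.
This cannot be said directly, but it suffices to say it for certain pairs of points and to add a closure condition.

\begin{defn}
Let $K$ and $M$ be point variables, and put $S:=K\times K$.
The constraint $\Grid$ consists of $\Base$ and the following.
\begin{enumerate}[label=(G\arabic*),leftmargin=*]
\item\label{gOne} $p_0,p_1\in K$, $K\subseteq\ell\setminus\linf$, $M\subseteq\linf$ and $u\notin M$.
\item\label{gTwo} $\pi^{\linf}_{p_0}(p_1\times K)\subseteq M$.
\item\label{gThree} $\ps(\ps M\cap\ps S)\cap\cone(u,K)\subseteq S$.
\end{enumerate}
A name $w$ is a {\em new direction} if $w\in\linf$ and $w\notin M\cup\{u\}\cup\ell$.
\end{defn}

Condition \ref{gThree} says that if a line meets both $M$ and $S$, then it meets each line $uk$ with $k\in K$ inside $S$.

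\begin{lem}\label{lemManyDirections}
In a finite model of $\Grid$ we have $|M|\geq|K|$.
\end{lem}

\begin{proof}
By Lemma~\ref{lemProduct}, $p_1\times K$ consists of $|K|$ points of the line $up_1$.
This line meets $\ell$ only in $p_1$, so it does not contain $p_0$.
Also $p_0\notin\linf$, by \ref{gOne}.
The claim now follows from Lemma~\ref{lemProj} and \ref{gTwo}.
\end{proof}

\begin{prop}\label{propInjective}
In a finite model of $\Grid$, let $w$ be a new direction.
Then $|\pi^\ell_w(\Gamma)|=|\Gamma|$ for every $\Gamma\subseteq S$.
\end{prop}

\begin{proof}
The points of $S$ are affine, so $w\notin S$.
By Lemma~\ref{lemProj}, it is enough to show that no line through $w$ contains two points of $S$.
Suppose that $z,z'\in S$ are distinct and that $w\in zz'$.
The line $zz'$ meets $\linf$ only in $w$, so it does not contain $u$.
Hence $z$ is not on the line $m:=uz'$.

The line $m$ is of the form $uk$ with $k\in K$, so by Lemma~\ref{lemProduct} it contains exactly $|K|$ points of $S$.
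For each $\mu\in M$, the line $z\mu$ meets both $M$ and $S$.
By \ref{gThree}, it meets $m$ in a point of $S$.
Since $z$ lies on neither $\linf$ nor $m$, different points $\mu$ give different points of $m$.

By Lemma~\ref{lemManyDirections}, we obtain in this way at least $|K|$ points of $m\cap S$, and therefore all of them.
So $z'\in z\mu$ for some $\mu\in M$.
Then $zz'$ meets $\linf$ in $\mu$, whence $w=\mu\in M$.
This is impossible, as $w$ is a new direction.
\end{proof}

\section{Soundness of the encoding}\label{secSound}

We can now translate arithmetic into constraints.
A {\em system} is a finite set $E$ of equations in unknowns $x_1,\ldots,x_N$, each of one of the forms
\[x_i=1,\qquad x_i+x_j=x_k,\qquad x_i\cdot x_j=x_k,\]
where the indices need not be distinct.
Solutions are taken in $\N^N$.
The unknown $x_i$ will be represented by the size of a set $X_i$.

\begin{defn}\label{defEnc}
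Given a system $E$, let $X_1,\ldots,X_N$ be new point variables.
The constraint $\Enc(E)$ consists of $\Grid$, the inclusions $X_i\subseteq K$, and the following conditions for each equation of $E$.
The symbols $g,h,w,w'$ and $\Gamma$ are chosen afresh for every equation.
\begin{enumerate}
\item For $x_i=1$, we require $X_i=p_0$.
\item For $x_i+x_j=x_k$, we require that $g$ be a shift and that
\begin{equation}\label{eqSum}
X_k=X_i\sqcup T_g(X_j).
\end{equation}
\item For $x_i\cdot x_j=x_k$, we require that $g,h$ be shifts, that $w,w'$ be new directions, that $\Gamma\subseteq S$, and that
\begin{multline}\label{eqProd}
\pi^\ell_w(X_i\times X_j)\sqcup T_g\big(\pi^\ell_{w'}(\Gamma)\big)\\
=T_h(X_k)\sqcup\pi^\ell_w(\Gamma).
\end{multline}
\end{enumerate}
\end{defn}

The point variable $\Gamma$ deserves a comment.
In the models that we will construct, the projection of $X_i\times X_j$ has the same size as $X_k$, but it is not in general an image of $X_k$ under a shift.
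The two sets can be matched once a copy of $\Gamma$ has been added to each, and in a finite plane the added terms cancel.

\begin{prop}\label{propSound}
In every finite model of $\Enc(E)$, the tuple $(|X_1|,\ldots,|X_N|)$ is a solution of $E$.
\end{prop}

\begin{proof}
Equations $x_i=1$ hold by Proposition~\ref{propNom}.
Equations $x_i+x_j=x_k$ hold by \eqref{eqSum} and Lemma~\ref{lemShift}.

Consider an equation $x_i\cdot x_j=x_k$.
Both $X_i\times X_j$ and $\Gamma$ are subsets of $S$.
By Proposition~\ref{propInjective} and Lemmas~\ref{lemShift} and~\ref{lemProduct}, the four sets in \eqref{eqProd} have sizes $|X_i|\cdot|X_j|$, $|\Gamma|$, $|X_k|$ and $|\Gamma|$, respectively.
Hence
\[|X_i|\cdot|X_j|+|\Gamma|=|X_k|+|\Gamma|,\]
and we may cancel $|\Gamma|$.
\end{proof}

\section{Completeness of the encoding}\label{secComp}

We turn to the converse, which is the only part of the reduction that uses coordinates.
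Fix a finite field $F$ with a proper subfield $F_0$.
Let $r=|F_0|$, and let $\gamma$ generate the multiplicative group of $F_0$, which has order $r-1$.

We view $\PG(2,F)$ as consisting of the affine points $(s,t)\in F^2$ together with the points at infinity $[s:t]$, where $[s:t]$ is the direction of the nonzero vector $(s,t)$.
An element $s\in F$ is identified with the point $(s,0)$.

\begin{defn}
The {\em standard assignment} on $\PG(2,F)$ is
\begin{gather*}
p_0=(1,0),\qquad p_1=(0,0),\qquad o=(0,1),\\
u=[0:1],\qquad v=[-1:1],\\
K=F_0,\qquad M=\{[1:t] : t\in F_0\}.
\end{gather*}
For $s,t\in F$, let $\langle s,t\rangle$ be the point $(s,t-s)$.
For $\eta\in F$, put
\[c_\eta(s,t):=(1-\eta)s+\eta t.\]
\end{defn}

\begin{lem}\label{lemCoordinates}
The standard assignment satisfies $\Grid$, and it has the following properties.
\begin{enumerate}
\item\label{itGrid} For $X,Y\subseteq F$, we have
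\[X\times Y=\{\langle s,t\rangle : s\in X,\ t\in Y\}.\]
\item\label{itShift} If $\alpha,\beta\in F$ and $\alpha\neq0$, then $g=(\beta,\alpha)$ is a shift, and $T_g$ sends $s\in F$ to $\alpha s+\beta$.
\item\label{itDirection} If $\eta\in F\setminus F_0$, then $w=[-\eta:1]$ is a new direction, and $\pi^\ell_w$ sends $\langle s,t\rangle$ to $c_\eta(s,t)$.
Moreover, $c_\eta$ is injective on $F_0^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Here $\ell$ is the first coordinate axis and $\linf$ is the line at infinity, so $\Base$ and \ref{gOne} hold.
The vertical line through $(s,0)$ and the line of slope $-1$ through $(t,0)$ meet in $(s,t-s)$.
This proves item~\ref{itGrid}, and shows that $S=F_0^2$.

The set $p_1\times K$ consists of the points $(0,t)$ with $t\in F_0$.
The line joining such a point to $p_0$ has direction $[1:-t]\in M$, which gives \ref{gTwo}.
A line that meets $M$ and $S$ is the graph of a map $s\mapsto\alpha s+\beta$ with $\alpha,\beta\in F_0$.
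It meets the vertical line through any $k\in F_0$ in a point of $F_0^2$, which gives \ref{gThree}.

For item~\ref{itShift}, projection from $o$ sends $(s,0)$ to $[s:-1]$.
The line through $(\beta,\alpha)$ with this direction meets $\ell$ in $(\beta+\alpha s,0)$.

For item~\ref{itDirection}, note that $w=[1:-\eta^{-1}]$ with $-\eta^{-1}\notin F_0$, so that $w$ is a new direction.
The line through $(s,t-s)$ with direction $w$ meets $\ell$ in $(s+\eta(t-s),0)$.
Finally, $1-\eta$ and $\eta$ are linearly independent over $F_0$, so $c_\eta$ is injective on $F_0^2$.
\end{proof}

The set $\Gamma$ in \eqref{eqProd} will come from two ways of dividing up the lattice points of a triangle.

\begin{lem}\label{lemTriangle}
Let $a,b\in\N$, and put
\begin{align*}
\Delta&:=\{(e,f)\in\N^2 : e+af<ab\},\\
\Delta^+&:=\{(e,f)\in\Delta : f\geq1\},\\
\sigma(e,f)&:=(e+a,f-1).
\end{align*}
Then
\begin{align*}
\Delta&=\{(e,f)\in\N^2 : e<a,\ f<b\}\sqcup\sigma(\Delta^+)\\
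&=\{(e,0)\in\N^2 : e<ab\}\sqcup\Delta^+.
\end{align*}
\end{lem}

\begin{proof}
The map $\sigma$ preserves $e+af$, so it sends $\Delta^+$ onto the set of elements of $\Delta$ with $e\geq a$.
If $e<a$, then $e+af<ab$ is equivalent to $f<b$.
This gives the first decomposition, and the second separates $f=0$ from $f\geq1$.
\end{proof}

\begin{lem}\label{lemRealize}
Let $(n_1,\ldots,n_N)$ be a solution of $E$ with $n_i<r$ for all $i$.
Then the standard assignment, together with
\[X_i=\{\gamma^e : 0\leq e<n_i\},\]
extends to a model of $\Enc(E)$ on $\PG(2,F)$.
In this model, $|X_i|=n_i$ for all $i$.
\end{lem}

\begin{proof}
The powers $\gamma^0,\ldots,\gamma^{r-2}$ are distinct, so $|X_i|=n_i$.
Clearly $X_i\subseteq K$, and $\Grid$ holds by Lemma~\ref{lemCoordinates}.
Since different equations use different auxiliary symbols, we may treat them one at a time.
\medskip

\noindent{\sc Case} $x_i=1$.
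Here $X_i=\{1\}=\{p_0\}$.
\medskip

\noindent{\sc Case} $x_i+x_j=x_k$.
Choose $g$ so that $T_g$ is multiplication by $\gamma^{n_i}$.
Then $T_g(X_j)=\{\gamma^e : n_i\leq e<n_k\}$, and \eqref{eqSum} holds.
\medskip

\noindent{\sc Case} $x_i\cdot x_j=x_k$.
Put $a=n_i$ and $b=n_j$, and let $\Delta$, $\Delta^+$ and $\sigma$ be as in Lemma~\ref{lemTriangle}.
Fix $\theta\in F\setminus F_0$, and define
\[\kappa(e,f):=c_\theta(\gamma^e,\gamma^f).\]
Every $(e,f)\in\Delta$ has $e<ab\leq r-1$ and $f<b\leq r-1$.
By Lemma~\ref{lemCoordinates}, $\kappa$ is therefore injective on $\Delta$.
We will choose $w,w',g,h$ and $\Gamma$ so that the four sets in \eqref{eqProd} are the images under $\kappa$ of the four sets in Lemma~\ref{lemTriangle}.

Let $w=[-\theta:1]$ and
\[\Gamma=\{\langle\gamma^e,\gamma^f\rangle : (e,f)\in\Delta^+\}\subseteq S.\]
Then $\pi^\ell_w(\Gamma)=\kappa(\Delta^+)$ and
\[\pi^\ell_w(X_i\times X_j)=\{\kappa(e,f) : 0\leq e<a,\ 0\leq f<b\}.\]
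Choose $h$ so that $T_h$ is the map $s\mapsto(1-\theta)s+\theta$.
As $n_k=ab$, we obtain
\[T_h(X_k)=\{\kappa(e,0) : 0\leq e<ab\}.\]

It remains to choose $w'$ and $g$.
Put
\[\alpha:=(1-\theta)\gamma^a+\theta\gamma^{-1}.\]
Since $1-\theta$ and $\theta$ are linearly independent over $F_0$, we have $\alpha\neq0$, and we may put $\eta:=\theta\gamma^{-1}\alpha^{-1}$.
We claim that $\eta\notin F_0$.
Otherwise, comparing the coefficients of $1-\theta$ in $\eta\alpha=\theta\gamma^{-1}$ would give $\eta\gamma^a=0$, whereas $\eta\neq0$.
So $w'=[-\eta:1]$ is a new direction.
Choose $g$ so that $T_g$ is multiplication by $\alpha$.
From $\alpha\eta=\theta\gamma^{-1}$ and $\alpha(1-\eta)=(1-\theta)\gamma^a$ we get
\[\alpha\, c_\eta(\gamma^e,\gamma^f)=(1-\theta)\gamma^{e+a}+\theta\gamma^{f-1}=\kappa(\sigma(e,f))\]
for all $(e,f)\in\Delta^+$.
Hence $T_g(\pi^\ell_{w'}(\Gamma))=\kappa(\sigma(\Delta^+))$.

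Now \eqref{eqProd}, including the disjointness of both unions, follows from Lemma~\ref{lemTriangle} and the injectivity of $\kappa$ on $\Delta$.
\end{proof}

The model that we have built survives in any larger plane.

\begin{prop}\label{propComp}
Let $(n_1,\ldots,n_N)$ be a solution of $E$, let $r$ be a prime power greater than every $n_i$, and let $d\geq2$.
If a projective plane $\Pi$ has a subplane isomorphic to $\PG(2,r^d)$, then $\Enc(E)$ has a model on $\Pi$ in which $|X_i|=n_i$ for all $i$.
\end{prop}

\begin{proof}
Let $\Pi_0$ be the subplane, and take the model on $\Pi_0$ given by Lemma~\ref{lemRealize}.
In $\Pi$, keep the values of all point variables, including the names.
Choose the auxiliary line variables of the names anew, by Lemma~\ref{lemNomEasy}.

Incidence between points and lines of $\Pi_0$ is the same in both planes.
So are the join of two points of $\Pi_0$ and the meet of two lines of $\Pi_0$.
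It follows that the sets $\pi^m_o(X)$ and $X\times Y$ occurring in $\Enc(E)$ keep their values, and that the statements about which points lie on $\ell$ and $\linf$ remain true.

This accounts for every condition except \ref{gThree}.
A line of $\Pi$ that meets $M$ and $S$ contains two points of $\Pi_0$, so it is a line of $\Pi_0$.
It does not pass through $u$.
Hence it meets each line $uk$, for $k\in K$, in a single point, which belongs to $\Pi_0$.
That point is in $S$, because \ref{gThree} holds in $\Pi_0$.
\end{proof}

\section{Undecidability}\label{secUndec}

It only remains to combine Propositions~\ref{propSound} and~\ref{propComp} with the negative solution of Hilbert's tenth problem.
We use the latter in the following form.

\begin{thm}[Matiyasevich, Robinson, Davis, Putnam; see~\cite{Matiyasevich93}]\label{thmMRDP}
For every recursively enumerable set $H\subseteq\N^m$ there is a system $E$, in $N\geq m$ unknowns, such that $H$ is the projection of the set of solutions of $E$ onto the first $m$ coordinates.
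In particular, solvability of systems is $\Sigma^0_1$-complete.
\end{thm}

The theorem is usually stated for one polynomial equation.
To obtain a system, move terms so that both sides have nonnegative coefficients, and introduce an unknown for each subterm.

A first consequence describes exactly what formulas can say about cardinalities in finite planes.

\begin{thm}\label{thmSizes}
A set $H\subseteq\N^m$ is recursively enumerable if and only if there is a formula $\varphi$ such that $H$ is the set of all tuples $(|X_1|,\ldots,|X_m|)$ arising from finite models in which $\varphi$ is satisfied.
\end{thm}

\begin{proof}
Finite planes, with valuations of finitely many variables, can be listed effectively, so every such set is recursively enumerable.
Conversely, given $H$, take $E$ from Theorem~\ref{thmMRDP}, and let $\varphi$ be the formula that Lemma~\ref{lemConstraint} associates with $\Enc(E)$.
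Only tuples in $H$ arise, by Proposition~\ref{propSound}.
All of them arise, by Proposition~\ref{propComp} applied to $\PG(2,r^2)$ for large $r$.
\end{proof}

Our main result applies to any class of finite planes with enough subplanes.

\begin{defn}
A class $\mathcal C$ of finite projective planes is {\em rich} if, for arbitrarily large prime powers $r$, some plane in $\mathcal C$ has a subplane isomorphic to $\PG(2,r^d)$ for some $d\geq2$.
\end{defn}

The class of all finite planes is rich, and so are the planes of square order and the planes whose order is a power of a fixed prime.
The finite non-Desarguesian planes also form a rich class.
Indeed, for each prime power $q>2$, the Hall plane of order $q^2$ is non-Desarguesian and contains $\PG(2,q)$~\cite{HP73}, and we may take $q=r^2$.

\begin{thm}\label{thmMain}
Satisfiability in any rich class of finite projective planes is $\Sigma^0_1$-hard.
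Satisfiability in the class of all finite projective planes is $\Sigma^0_1$-complete.
\end{thm}

\begin{proof}
Let $\mathcal C$ be rich.
If a system $E$ is solvable, then $\Enc(E)$ has a model on a plane in $\mathcal C$, by Proposition~\ref{propComp}.
If it is not, then $\Enc(E)$ has no finite model, by Proposition~\ref{propSound}.
Hardness follows from Lemma~\ref{lemConstraint} and Theorem~\ref{thmMRDP}.
For the class of all finite planes, a search through the finite models gives the upper bound.
\end{proof}

\begin{cor}
The logic of a rich class of finite planes is not recursively enumerable, and so has no recursive axiomatization.
Furthermore, no computable function of a formula bounds the least order of a finite plane in which it is satisfiable.
\end{cor}

\begin{proof}
The complement of a $\Sigma^0_1$-hard set is not recursively enumerable.
A computable bound would reduce satisfiability in finite planes to the inspection of finitely many models.
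\end{proof}

The formulas used so far have a number of variables that grows with the system, but this can be avoided.

\begin{cor}
There is a finite set of variables such that Theorem~\ref{thmMain} holds for formulas in those variables.
\end{cor}

\begin{proof}
Fix a $\Sigma^0_1$-complete set $H\subseteq\N$, and a system $E$ for it as in Theorem~\ref{thmMRDP}.
Take one further shift $g$, and define formulas $t_0:=p_0$ and $t_{e+1}:=T_g(t_e)$.
Given $n\in\N$, add to $\Enc(E)$ the constraint
\[X_1=t_0\sqcup\cdots\sqcup t_{n-1},\]
read as $X_1=\varnothing$ when $n=0$.
The variables used do not depend on $n$.

In a finite model each $t_e$ is a singleton, by Lemma~\ref{lemShift}.
So $|X_1|=n$, and Proposition~\ref{propSound} gives $n\in H$.
Conversely, if $n\in H$, take the model of Lemma~\ref{lemRealize} for a solution with $n_1=n$, and let $T_g$ be multiplication by $\gamma$.
Then $t_e=\{\gamma^e\}$, so the added constraint holds.
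It is preserved in larger planes, as in the proof of Proposition~\ref{propComp}.
\end{proof}

Lastly, we restate the result without reference to logic.
A {\em colouring specification} consists of finite sets of point colours and line colours, a set of {\em permitted} pairs made up of one colour of each sort, a set of {\em initial} point colours, and a set of {\em demands} $(c,D)$, where $c$ is a colour and $D$ is a set of colours of the other sort.
A plane {\em meets} the specification if its points and lines can be coloured so that
\begin{enumerate}
\item the colours of each incident pair are permitted,
\item some initial colour is used, and
\item for each demand $(c,D)$, every element of colour $c$ is incident with an element whose colour is in $D$.
\end{enumerate}

\begin{cor}
It is undecidable whether a given colouring specification is met by some finite projective plane.
\end{cor}

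\begin{proof}
Given a point formula $\varphi$, let the colours of each sort be the sets of subformulas of $\varphi$ of that sort which respect $\neg$ and $\wedge$.
Permit a pair if, for every subformula $\ps\psi$, whenever one of the two colours contains $\psi$ the other contains $\ps\psi$.
Let the initial colours be those that contain $\varphi$.
For each colour $c$ and each $\ps\psi\in c$, add the demand $(c,D)$, where $D$ is the set of colours that contain $\psi$.

If $\varphi$ is satisfied in a model, then colouring each element with the subformulas that hold there meets the specification.
Conversely, a suitable colouring determines a valuation, and by induction a subformula holds at an element exactly when it belongs to its colour.
So a plane meets the specification if and only if $\varphi$ is satisfiable in it, and Theorem~\ref{thmMain} applies.
\end{proof}

\section{Concluding remarks}\label{secConc}

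The two-sorted modal logic of projective planes is decidable, and we have seen that restricting it to finite planes makes it $\Pi^0_1$-complete.
Finiteness is used in three places: the count in Proposition~\ref{propNom}, the pigeonhole argument in Proposition~\ref{propInjective}, and the cancellation in Proposition~\ref{propSound}.
None of these involves Desargues' theorem or any assumption on the order of the plane.
The result is thus independent of which finite planes turn out to exist.

Our completeness argument is less general, as it needs a large field with a large proper subfield.
In particular, Theorem~\ref{thmMain} says nothing about classes of planes of prime order.
It would be interesting to know whether there is any class of finite planes of unbounded order whose logic is decidable.
A negative answer by our method would require a substitute for $\Grid$ that can be satisfied in every sufficiently large plane.

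Finally, Proposition~\ref{propNom} connects the logic with an old question in finite geometry, namely whether every finite partial plane embeds in a finite projective plane (see~\cite{CK19} for a discussion).
With names, the existence of an embedding of a given partial plane is expressed by a constraint.
A positive answer would make these particular constraints satisfiable in a finite plane whenever they are satisfiable, with names denoting points, in an arbitrary one.
Theorems~\ref{thmNoFMP} and~\ref{thmMain} show that no such transfer is possible, and that no algorithm can replace it, once the rest of the plane also has to be coloured.

\end{document}
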